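\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ti}{\times}
\newcommand{\ot}{\otimes}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
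\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ttd}{\widetilde{\mathrm{td}}}
\newcommand{\can}{\mathfrak{can}}
\newcommand{\vC}{\check{\mathrm{C}}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}
\title[Riemann-Roch via coherent sheaves]{Riemann-Roch for stacky matrix
factorizations via coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hirzebruch-Riemann-Roch and
Grothendieck-Riemann-Roch theorems of Choa, Kim and Sreedhar for matrix
factorizations on quotient Deligne-Mumford stacks. We replace factorizations by
ordinary coherent sheaves and then take the classical route through projective
bundles and closed immersions. Neither Hochschild homology nor any earlier
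Riemann-Roch theorem is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
We work over an algebraically closed field $k$ of characteristic zero. An
{\em LG model} $(\cX,w)$ consists of a separated Deligne-Mumford stack $\cX$,
which is the quotient of a smooth variety by an affine algebraic group, and a
regular function $w$ on $\cX$. It is {\em proper} if the critical locus of $w$
is proper over $k$. A morphism $f:(\cX,w)\to(\cY,v)$ is a morphism of stacks with
$f^*v=w$.

A {\em matrix factorization} is a $\ZZ/2$-graded vector bundle $P$ with an odd
endomorphism $\delta$ such that $\delta^2=w$. The $\ZZ$-graded case, in which
$w=0$, is included by reducing degrees modulo $2$. This affects neither side of
the formulas below.

\subsubsection{The Chern character}
Let $\rho:I\cX\to\cX$ be the inertia stack. Every sheaf on $I\cX$ has a canonical
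automorphism $\can$, which at a point $(x,g)$ is the action of $g$. For a closed
subset $Z\subset\cX$ put
\[ H_Z(\cX,w):=\HH^*_{\rho^{-1}Z}\big(I\cX,(\Omega^\bullet_{I\cX},-dw|_{I\cX})\big), \]
and omit $Z$ when $Z=\cX$. There are wedge products
$H_Z(\cX,w)\ot H_{Z'}(\cX,w')\to H_{Z\cap Z'}(\cX,w+w')$.
The Chern character of $P$ is the \v{C}ech class
\begin{equation}\label{eqn: ch}
\ch(P):=\tr\big(\can\circ\exp(-[\nabla,\delta+d_{\text{\rm\v{C}ech}}])\big)\in H(\cX,w),
\end{equation}
where $\tr$ is the supertrace and $\nabla$ is a connection on $\rho^*P$ over an
affine \'etale cover. This is the class
$\ch_{HH}(P)=\tr(\can\exp\hat{\mathrm{at}}(\rho^*P))$ of \cite{CKS}. Indeed, the
Hochschild-Kostant-Rosenberg (HKR) map of \cite[\S~5.1]{CKS} is given by an
explicit formula on Hochschild chains, and substituting the chain $1_P$ gives
\eqref{eqn: ch}.

For a vector bundle $E$ on $I\cX$, let $E_\zeta$ be the eigenbundles of $\can$,
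and let $\ch_{tw}(E)$ be the sum over $\zeta$ of $\zeta$ times the usual Chern
character of $E_\zeta$ in Hodge cohomology. Put
\[ \ttd(T_\cX):=\frac{\td(T_{I\cX})}{\ch_{tw}(\lambda_{-1}(N^\vee_{I\cX/\cX}))}\in H(\cX,0). \]

\subsubsection{HRR and GRR}
Write $\int_{I\cX}$ for the Grothendieck trace on Hodge classes with proper
support; see \S~\ref{sec: int}. If $Z$ is the critical locus of $w$, then
$H_Z(\cX,\pm w)=H(\cX,\pm w)$; see \S~\ref{sub: conv}. So the integral in our
main theorem is defined.

\begin{Thm}[{\cite[Theorem 1.2]{CKS}}]\label{thm: HRR}
Let $P$ and $Q$ be matrix factorizations for a proper LG model $(\cX,w)$, and let
$\chi(P,Q):=\sum_{i\in\ZZ/2}(-1)^i\dim\RR^i\Hom(P,Q)$. Then
\[ \chi(P,Q)=\int_{I\cX}(-1)^{\binom{\dim_{I\cX}+1}{2}}\,
\ch(Q)\wedge\ch(P^\vee)\wedge\ttd(T_\cX). \]
\end{Thm}

Let $f:(\cX,w)\to(\cY,v)$ be a proper morphism between proper LG models, and let
$f_!$ be the map induced by $\RR f_*$ on the Grothendieck groups of matrix
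factorizations. By Serre duality, $\int_{I\cY}\cdot\wedge\cdot$ is a perfect
pairing between $H(\cY,v)$ and $H(\cY,-v)$; see \cite[\S~4.1]{FK}. The
pushforward $\int_{If}:H(\cX,w)\to H(\cY,v)$ is therefore characterized by
\begin{equation}\label{eqn: push}
\int_{I\cY}\Big(\int_{If}\alpha\Big)\wedge\beta=\int_{I\cX}\alpha\wedge f^*\beta
\qquad\text{for all }\beta\in H(\cY,-v).
\end{equation}

\begin{Thm}[{\cite[Theorem 1.3]{CKS}}]\label{thm: GRR}
Let $\sharp:=\binom{\dim_{I\cX}+1}{2}-\binom{\dim_{I\cY}+1}{2}$. For every matrix
factorization $P$ for $(\cX,w)$,
\[ \ch(f_!P)=\int_{If}(-1)^{\sharp}\,\ch(P)\wedge\frac{\ttd(T_\cX)}{f^*\ttd(T_\cY)} . \]
\end{Thm}

The sign is the one obtained for varieties in \cite[Theorem 3.6]{Kim}. The arXiv
version of \cite{CKS} has $(-1)^{\dim_{If}}$ in its place. That is a misprint,
since for $\PP^2\to\Spec k$ it contradicts Theorem~\ref{thm: HRR}.

\subsubsection{Riemann-Roch with supports}
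Both theorems come from one statement about sheaves. To absorb the sign, write
$\oint_\cX:=\int_\cX(-1)^{\binom{\dim_\cX+1}{2}}$ for any smooth stack $\cX$.

A coherent sheaf killed by $w$ is a factorization, placed in even degree with
zero differential. Any coherent factorization $F$ supported on $Z$ has a Chern
character $\ch_Z(F)\in H_Z(\cX,w)$; see \S~\ref{sec: ch}. For
$\beta\in H_W(\cX,-w)$ with $Z\cap W$ proper over $k$, put
\[ \lan F,\beta\ran_\cX:=\oint_{I\cX}\ch_Z(F)\wedge\beta\wedge\ttd(T_\cX)\in k . \]

\begin{Thm}\label{thm: sheaf}
Let $f:(\cX,w)\to(\cY,v)$ be any morphism of LG models. Let $F$ be a coherent
sheaf on $\cX$ with $wF=0$, and let $\beta\in H_W(\cY,-v)$. Suppose that the
support $S$ of $F$ is proper over $\cY$ and that $S\cap f^{-1}W$ is proper over
$k$. Then, with $f_!F:=\sum_i(-1)^i[R^if_*F]$,
\begin{equation}\label{eqn: RR}
\lan F,f^*\beta\ran_\cX=\lan f_!F,\beta\ran_\cY .
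\end{equation}
\end{Thm}

For $w=0$, Riemann-Roch theorems on orbifolds and stacks go back to Kawasaki
\cite{Kaw} and To\"en \cite{Toen}. Before \cite{CKS}, Theorem~\ref{thm: HRR} was
known for isolated singularities by Polishchuk and Vaintrob \cite{PV: HRR}, and
for varieties by Kim \cite{Kim}.

\subsection{On the proofs and related works}

\subsubsection{The categorical proof}
The argument of \cite{CKS} starts from Shklyarov's abstract HRR theorem for dg
categories. It needs a stacky HKR isomorphism, the smoothness of the dg category
of matrix factorizations, and a computation of the canonical pairing on Hochschild
homology. The last step deforms the diagonal of $\cX$, which is only a local
immersion.

We use none of these. Accordingly we do not reprove the statements of \cite{CKS}
about Hochschild homology itself, namely that the HKR map is an isomorphism and
the formulas for the pairing and the pushforward on all Hochschild classes.

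\subsubsection{Sheaves}
The class $\beta$ in Theorem~\ref{thm: sheaf} cancels the potential, so every
integrand is an ordinary Hodge class with proper support. Our main observation is
that the classical arguments then apply with almost no change. Projective bundles
are handled by the residue theorem on $\PP^1$, closed immersions by deformation
to the normal cone, and $BG\to B(G/K)$ by averaging over $K$. Noetherian
induction does the rest.

The use of projective bundles and closed immersions is due to Grothendieck
\cite{BS}, and the deformation to Baum, Fulton and MacPherson \cite{BFM}. The
idea of covering a stack by trivial gerbes $V\ti BG$ is To\"en's \cite{Toen}.

\subsubsection{From factorizations to sheaves}
For GRR we replace a factorization by its cokernel, as in Orlov \cite{Or}. For
HRR we replace the two-periodic complex $Q\ot P^\vee$ by its cohomology sheaves.

The closest earlier work is that of Shoemaker \cite{Sh1,Sh2}. He makes the same
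two reductions for a different Chern character, with values in the topological
critical cohomology of a quasi-projective complex variety, and then invokes the
Riemann-Roch theorem of Baum, Fulton and MacPherson. Localized Chern characters
of two-periodic complexes in Chow groups were introduced in \cite{PV: Witten} and
compared with the cohomology sheaves by Chiodo \cite{Chi}.
Proposition~\ref{prop: periodic} is the counterpart of these comparisons in Hodge
cohomology. Since Hodge cohomology is not homotopy invariant, we use a scaling
symmetry instead, Lemma~\ref{lem: ch}(4).

\subsection{Conventions and notation}\label{sub: conv}
All stacks are separated Deligne-Mumford stacks of finite type over $k$. They have
finite cohomological dimension for quasi-coherent sheaves. We regard
$\ZZ/2$-graded complexes as two-periodic complexes, totalize by direct sums, and
follow the Koszul sign rule. We write $f^*$ for $(If)^*$ on cohomology, $\dim_\cX$
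for the locally constant dimension function, and $\PP(E)$ for the bundle of lines
in $E$. On an LG model every coherent sheaf is a quotient of a vector bundle
\cite{Th}.

An {\em alteration} of an integral stack is a proper, surjective, generically
finite morphism to it from a smooth connected quasi-projective variety. Every
stack admits a finite surjection from a scheme \cite[Th\'eor\`eme 16.6]{LMB}. So
alterations exist, by Chow's lemma and resolution of singularities.

If $\cX$ is smooth, then so is $I\cX$. The bundles $T_{I\cX}$ and $N_{I\cX/\cX}$
are the fixed and moving parts of $\rho^*T_\cX$ under $\can$. The section $dw$ of
$\rho^*\Omega^1_\cX$ is fixed, so the critical locus of $w|_{I\cX}$ is the
preimage of that of $w$. Outside this locus $(\Omega^\bullet_{I\cX},\pm dw)$ is
exact.

\section{Chern characters with supports}\label{sec: ch}

This section is standard Chern-Weil theory; compare \cite{KP,FK}. We include
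proofs of the four properties that we need.

\subsection{Factorizations and their supports}\label{sub: supp}
Let $\rD(\cX,w)$ be the homotopy category of coherent factorizations modulo the
thick subcategory generated by totalizations of short exact sequences. Every
coherent factorization has a finite left resolution by matrix factorizations, and
the same quotient formed with matrix factorizations only is equivalent to
$\rD(\cX,w)$; see \cite[Proposition 3.14]{BFK} and its proof. In particular,
$\rD(\cX,w)$ is a quotient of the homotopy category of matrix factorizations by a
subcategory of locally contractible objects.

An object is {\em supported on $Z$} if a matrix factorization representing it is
\'etale locally contractible outside $Z$. We use three instances of this.
\begin{enumerate}
\item A matrix factorization is supported on the critical locus of $w$. Indeed,
in a local frame $\partial_iw=[\delta,\partial_i\delta]$.
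\item A sheaf killed by $w$ is supported on its usual support. On an affine chart
outside the support, its resolution is a bounded exact complex with projective
terms, so the totalization is contractible.
\item If $w=0$, a coherent factorization is supported on the support of its
cohomology. Indeed, an exact complex of projective modules over a smooth
$k$-algebra is contractible.
\end{enumerate}

\subsection{A formula via Chern-Weil theory}
The \v{C}ech product is not commutative, so it is convenient to allow other
resolutions.

\begin{Def}
A {\em resolving algebra} on a stack is a quasi-coherent dg $\cO$-algebra
$(\cA=\bigoplus_{q\ge0}\cA^q,\partial)$ such that $\cO\to\cA$ is \'etale locally
an $\cO$-linear homotopy equivalence, and $F\ot\cA^q$ has no higher cohomology for
any quasi-coherent $F$.
\end{Def}

Thus $\Gamma(-\ot\cA)$ computes hypercohomology. The \v{C}ech algebra $\vC$ of an
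affine \'etale cover is resolving. So is the graded commutative algebra
\[ \Sym(\vC)/(1_{\vC}-1)=\varinjlim\nolimits_N\Sym^N\vC . \]
Indeed, locally $\vC=\cO\oplus K$ with $K$ contractible, and this algebra is
$\Sym K$. The vanishing condition holds because $\Sym^N\vC$ is a summand of
$\vC^{\ot N}$. The tensor product of a resolving algebra with any pullback of a
resolving algebra is again resolving.

Let $P$ be a matrix factorization of a function $w$ on a smooth stack, and let
$\cA$ be resolving. The connections $\nabla:P\to\Omega^1\ot P\ot\cA^0$ which
respect the grading of $P$ form a torsor under an acyclic sheaf, so there is a
global one. The operator
\[ R:=(\delta+\partial)\nabla+\nabla\delta \]
is $\cO$-linear. It is an even nilpotent section of the dg algebra
$\Omega^\bullet\ot\sEnd P\ot\cA$, whose differential is
$D=[\delta,\cdot]+\partial$. We have $DR=w\nabla-\nabla w=-dw$, and hence
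$(D-dw)e^{-R}=0$. This gives a class
\[ e(P):=[e^{-R}]\in\HH^0\big((\Omega^\bullet,-dw)\ot\sEnd P\big). \]
It does not depend on $(\cA,\nabla)$. To compare with $(\cA',\nabla')$, use the
resolving algebra $\cA\ot\cA'\ot k[t,dt]$ with the connection
$(1-t)\nabla+t\nabla'$, and evaluate at $t=0$ and $t=1$.

Now let $P$ be a matrix factorization for $(\cX,w)$ supported on $Z$. The complex
$(\Omega^\bullet_{I\cX},-dw)\ot\sEnd(\rho^*P)$ is exact outside $\rho^{-1}Z$. So
$e(\rho^*P)$ has a unique lift $e_Z(P)$ to cohomology supported on $\rho^{-1}Z$.
Since $\can$ commutes with $\delta$, the map
$\tr(\can\circ-):\sEnd(\rho^*P)\to\cO$ is a chain map. We define
\[ \ch_Z(P):=\tr(\can\circ e_Z(P))\in H_Z(\cX,w). \]
For $Z=\cX$ and $\cA=\vC$ this is \eqref{eqn: ch}.

\subsection{Some basic properties}

\begin{lemma}\label{lem: ch}
Let $P$ be a matrix factorization for $(\cX,w)$ supported on $Z$.
\begin{enumerate}
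\item $\ch_Z(P)$ is compatible with pullbacks and with enlarging $Z$.
\item $\ch_Z(P\ot P')=\ch_Z(P)\wedge\ch(P')$ for every matrix factorization $P'$
for $(\cX,w')$.
\item $\ch_Z$ is well defined on the objects of $\rD(\cX,w)$ supported on $Z$, and
is additive in exact triangles.
\item If $w=0$ and $s\in k^\ti$, then replacing $\delta$ by $s\delta$ multiplies
the component of $\ch_Z(P)$ in $H^q_{\rho^{-1}Z}(\Omega^p_{I\cX})$ by $s^{p-q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pull back the connection and use the uniqueness of the lift.

(2) Take $\cA$ graded commutative and use the tensor product connection. Then
$R_{P\ot P'}=R_P\ot1+1\ot R_{P'}$, and the two summands commute. So $e$ is
multiplicative, and $e_Z(P\ot P')=e_Z(P)\cdot e(\rho^*P')$ by the uniqueness of
the lift. Both $\can$ and $\tr$ are multiplicative.

(3) Consider a cone sequence $0\to P'\to P\to P''\to0$ of matrix factorizations
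supported on $Z$. It is split as a sequence of graded bundles. With the direct sum
connection, $e^{-R}$ is upper triangular with diagonal entries $e^{-R'}$ and
$e^{-R''}$. The complex of upper triangular endomorphisms is exact outside
$\rho^{-1}Z$, so the lift can be taken in it. Hence
$\ch_Z(P)=\ch_Z(P')+\ch_Z(P'')$. A locally contractible factorization is supported
on $\emptyset$, so its Chern character vanishes by (1). Now apply
\S~\ref{sub: supp}.

(4) Choose a resolving algebra $\cA'$ on the complement of $\rho^{-1}Z$ which
receives a map from the restriction of $\cA$. The class $e_Z(P)$ is represented in
\[ \mathrm{Cone}\big(\Gamma(\Omega^\bullet\ot\sEnd(\rho^*P)\ot\cA)\to
\Gamma(\Omega^\bullet\ot\sEnd(\rho^*P)\ot\cA')\big)[-1]. \]
Grade this complex by the form degree $p$ and the resolution degree $q$, the
latter raised by one on the second summand. Its differential is $D'+D''$, where
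$D'=\pm[\delta,\cdot]$ has bidegree $(0,0)$, and $D''$ has bidegree $(0,1)$ and
does not involve $\delta$. The operator $\sigma=s^{p-q}$ satisfies
\[ s\,\sigma(D'+D'')=(sD'+D'')\,\sigma , \]
so it carries cocycles and coboundaries for $\delta$ to those for $s\delta$.
The part of $R$ involving $\delta$ has bidegree $(1,0)$, and the remaining part
has bidegree $(1,1)$. Hence $\sigma$ carries $e^{-R}$ for $\delta$ to $e^{-R}$ for
$s\delta$. It commutes with forgetting supports and with $\tr(\can\circ-)$, which
proves the claim.
\end{proof}

By (3), $\ch_Z$ is defined for coherent factorizations supported on $Z$. Using
finite resolutions, we see that (1) holds for Tor-independent pullbacks of them,
and that (2) holds for their tensor products with vector bundles.

Let $E$ be a vector bundle on $\cX$. Let $x_i$ be the Chern roots of the
eigenbundles of $\rho^*E$, and let $\zeta_i$ be the corresponding eigenvalues.
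Then $\ch(E)=\sum_i\zeta_ie^{x_i}$. We put
\begin{equation}\label{eqn: td}
\ttd(E):=\prod_{\zeta_i=1}\frac{x_i}{1-e^{-x_i}}\prod_{\zeta_i\ne1}\frac{1}{1-\zeta_i^{-1}e^{-x_i}} .
\end{equation}
For $E=T_\cX$ this is the class of the introduction. It is invertible, compatible
with pullbacks, and multiplicative in exact sequences. Its components have type
$(p,p)$.

\section{Riemann-Roch for coherent sheaves}\label{sec: sheaf}

Call $(F,\beta)$ {\em admissible} for $f$ if it satisfies the hypotheses of
Theorem~\ref{thm: sheaf}. Say that $f$ {\em satisfies RR} if \eqref{eqn: RR} holds
for all admissible pairs. Both sides of \eqref{eqn: RR} are additive in $F$.

If $(F,\beta)$ is admissible for $f'\circ f$, then $(F,f'^*\beta)$ is admissible
for $f$ and each $(R^if_*F,\beta)$ is admissible for $f'$, because our stacks are
separated. By the Leray spectral sequence, RR is therefore stable under
composition. Auxiliary stacks over $\cY$ will carry the pullback of $v$. The
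properties of $\oint$ that we use are collected in \S~\ref{sec: int}.

\subsection{Projective bundles}

\begin{Prop}\label{prop: proj}
For a vector bundle $E$ of rank $r$ on $\cY$, the projection $p:\PP(E)\to\cY$
satisfies RR.
\end{Prop}

\begin{proof}
The diagonal of $\PP(E)\ti_\cY\PP(E)$ has Beilinson's Koszul resolution, with
terms $\cO(-j)\boxtimes\Omega^j_p(j)$. It gives
\[ [F]=\sum_{j=0}^{r-1}(-1)^j\,p^*p_!(F\ot\Omega_p^j(j))\ot\cO(-j) \]
in the Grothendieck group of sheaves killed by $p^*v$ and supported on
$p^{-1}p(S)$. So we may assume that $F=p^*F'\ot\cO(-j)$ with $0\le j<r$. Then
$p_!F=\delta_{j0}[F']$. Put $\gamma=\ch_{p(S)}(F')\wedge\beta\wedge\ttd(T_\cY)$,
a Hodge class with proper support. By Lemma~\ref{lem: ch} we must show that
\begin{equation}\label{eqn: proj}
\oint_{I\PP(E)}p^*\gamma\wedge\ch(\cO(-j))\wedge\ttd(T_p)=\delta_{j0}\oint_{I\cY}\gamma .
\end{equation}

Fix a connected component $\cC$ of $I\cY$. The part of $I\PP(E)$ over $\cC$ is
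$\bigsqcup_\zeta\PP(E_\zeta)$, where the $E_\zeta$ are the eigenbundles of
$E|_\cC$. Their Chern classes generate an Artinian local $k$-algebra $\Lambda$.
With $x_i,\zeta_i$ as in \eqref{eqn: td}, define
\[ \Phi(z):=\prod_{i=1}^r(1-z\zeta_i^{-1}e^{-x_i})\in\Lambda[z],\qquad
c_\zeta(h):=\prod_{\zeta_i=\zeta}(h+x_i)\in\Lambda[h]. \]
On $\PP(E_\zeta)$ let $h=c_1(\cO(1))$ and $z=\zeta e^{-h}$. Then
$\ch(\cO(-j))=z^j$. By the Euler sequence, $\ttd(T_p)=\ttd(p^*E(1))$ is given by
the power series $c_\zeta(h)/\Phi(z)\in\Lambda[[h]]$.

For every $\phi\in\Lambda[[h]]$ we have
\[ \oint_{\PP(E_\zeta)}p^*\gamma\wedge\phi(h)
=\oint_\cC\gamma\wedge\Res_{h=0}\frac{\phi(h)\,dh}{c_\zeta(h)}, \]
where the residue is taken in $\Lambda\ot k((h))$. Indeed, both sides vanish on
multiples of $c_\zeta$, and they agree on polynomials of degree less than
$\deg c_\zeta$ by Lemma~\ref{lem: int}(2).

Put $\omega=z^{j-1}dz/\Phi(z)\in\Lambda\ot k(z)\,dz$. Since $dh=-dz/z$, the
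contribution of $\cC$ to the left side of \eqref{eqn: proj} is
$-\oint_\cC\gamma\wedge\sum_\zeta\Res_{z=\zeta}\omega$. The form $\omega$ is
regular at $\infty$, because $j<r$ and the leading coefficient of $\Phi$ is a
unit. Its only possible poles are $0$ and the eigenvalues $\zeta$. By the residue
theorem,
\[ -\sum_\zeta\Res_{z=\zeta}\omega=\Res_{z=0}\omega=\delta_{j0}. \qedhere \]
\end{proof}

\subsection{Finite morphisms}

\begin{Prop}\label{prop: finite}
Every finite representable morphism $f:(\cX,w)\to(\cY,v)$ satisfies RR.
\end{Prop}

\begin{proof}
Choose a vector bundle $E$ and a surjection $E^\vee\to f_*\cO_\cX$. This embeds
$\cX$ in $E\subset\PP(E\oplus\cO)$, and the image is closed in the projective
bundle since $f$ is proper. By Proposition~\ref{prop: proj} we may thus assume
that $f$ is a closed immersion.

Let $\cM\to\PP^1$ be the deformation to the normal cone \cite[\S~5.1]{Fu}, an open
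substack of the blow-up of $\cY\ti\PP^1$ along $\cX\ti\infty$. It is smooth over
$\PP^1$, with fibers $\cM_0=\cY$ and $\cM_\infty=N$, the normal bundle. The
projection $q:\cM\to\cY$ restricts on $N$ to $N\to\cX\to\cY$. There is a closed
immersion $\cX\ti\PP^1\to\cM$ which restricts to $f$ over $0$ and to the zero
section $o$ over $\infty$.

Let $\widetilde F$ be the direct image of $F\boxtimes\cO_{\PP^1}$ on $\cM$. It is
killed by $q^*v$ and flat over $\PP^1$, with fibers $f_*F$ and $o_*F$. The Hodge
class
\[ \ch_{S\ti\PP^1}(\widetilde F)\wedge q^*\beta\wedge\ttd(T_{\cM/\PP^1}) \]
is supported over the proper stack $(S\cap f^{-1}W)\ti\PP^1$. The fixed part of
$\rho^*T_\cM$ surjects onto the pullback of $T_{\PP^1}$, so $I\cM\to\PP^1$ is
smooth, with fibers $I\cM_t$. Lemma~\ref{lem: ch}(1) and Lemma~\ref{lem: int}(3)
now give
\[ \lan f_*F,\beta\ran_\cY=\lan o_*F,(q^*\beta)|_N\ran_N . \]
Let $p:\PP(N\oplus\cO)\to\cX$ be the projection. By Lemma~\ref{lem: int}(1), the
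right side equals $\lan o_*F,p^*f^*\beta\ran_{\PP(N\oplus\cO)}$. Since
$p\circ o=\mathrm{id}$, this is $\lan F,f^*\beta\ran_\cX$ by
Proposition~\ref{prop: proj}.
\end{proof}

\subsection{Trivial gerbes}
In this subsection $V$ is a smooth connected quasi-projective variety and $G$ is a
finite group. A morphism $V\ti BG\to\cY$ amounts to an object $y\in\cY(V)$ and a
homomorphism $G\to\Aut(y)$. It is proper if and only if $y:V\to\cY$ is proper.

\begin{Prop}\label{prop: gerbe}
Every proper morphism $f:(V\ti BG,w)\to(\cY,v)$ satisfies RR.
\end{Prop}

\begin{proof}
Let $K$ be the kernel of $G\to\Aut(y)$ and let $\bar G=G/K$. Then $f$ factors as
\[ V\ti BG\xrightarrow{\ \pi\ }V\ti B\bar G\xrightarrow{\ f'\ }\cY . \]
The group scheme $\underline{\Aut}(y)\to V$ is unramified and separated, so a
section which is trivial at one point is trivial. Hence $f'$ is representable.
Together with an immersion $V\to\PP^m$ it gives a morphism
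$V\ti B\bar G\to\cY\ti\PP^m$ which is representable, proper and quasi-finite, and
therefore finite. So $f'$ satisfies RR by Propositions~\ref{prop: proj} and
\ref{prop: finite}.

For $\pi$ we may take $F=F'\ot M$, where $F'$ is a sheaf on $V$ and $M$ is a
representation of $G$. Then $\pi_!F=F'\ot M^K$. The inertia stack of $V\ti BG$ is
$V\ti[G/G]$, with $G$ acting by conjugation. Cohomology classes on it are class
functions on $G$ with values in the cohomology of $V$. By \eqref{eqn: deg} its
integral is $\frac1{|G|}\sum_{g\in G}\oint_V$. Put
$a(\bar g)=\oint_V\ch_S(F')\wedge\beta(\bar g)\wedge\td(T_V)$. Then
\eqref{eqn: RR} reads
\[ \frac1{|G|}\sum_{g\in G}\tr(g|M)\,a(\bar g)
=\frac1{|\bar G|}\sum_{\bar g\in\bar G}\tr(\bar g|M^K)\,a(\bar g). \]
This holds because $\frac1{|K|}\sum_{\kappa\in K}\kappa$ is the projector of $M$
onto $M^K$.
\end{proof}

The next lemma is a weak form of To\"en's Chow envelopes \cite{Toen}.

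\begin{lemma}\label{lem: cover}
For every integral stack $\cS$ there are a proper morphism $g:V\ti BG\to\cS$ and a
dense open $\cU\subset\cS$ such that, over $\cU$, the morphism $g$ is finite and
representable and $g_*\cO\cong\cO^{\oplus d}$ with $d>0$.
\end{lemma}

\begin{proof}
Take an alteration $x:V\to\cS$. The group scheme $\underline{\Aut}(x)$ is finite
over $V$, and its generic fiber becomes constant over a finite extension of
$k(V)$. After a further alteration we may assume that the generic fiber is a
constant group $G$. Since $V$ is normal, each element of $G$ extends uniquely to a
section over $V$. This gives a homomorphism $G\to\Aut(x)$, and so a proper
morphism $g$.

Some dense open $\cU\subset\cS$ is a gerbe over a variety $U$
\cite[Tag 06RC]{Stacks}. Put $V'=x^{-1}\cU$. After shrinking $\cU$, the morphism
$V'\to U$ is finite, the direct image of $\cO_{V'}$ is free, and
$G\ti V'\cong\underline{\Aut}(x)|_{V'}$. Then $V'\ti BG\to V'\ti_U\cU$ is a
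morphism of gerbes over $V'$ which is an isomorphism on automorphism groups. It is
therefore an isomorphism. So over $\cU$ the morphism $g$ is a base change of
$V'\to U$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: sheaf}}
Fix $f$ and $\beta$. Let $\cS\subset w^{-1}(0)$ be a closed substack satisfying
the two properness conditions, such as the one defined by the annihilator of $F$.
The difference of the two sides of \eqref{eqn: RR} is a homomorphism
$\theta:G_0(\cS)\to k$ on the Grothendieck group of coherent sheaves on $\cS$. We
show that $\theta=0$ by Noetherian induction on $\cS$.

The group $G_0(\cS)$ is generated by sheaves on the reduced irreducible
components, so we may assume that $\cS$ is integral. Take $g$, $\cU$ and $d$ as in
Lemma~\ref{lem: cover}, and let $F$ be a coherent sheaf on $\cS$. Apply
Proposition~\ref{prop: gerbe} to the proper morphisms $V\ti BG\to\cX$ and
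$V\ti BG\to\cY$. It gives
\[ \lan g_!g^*F,f^*\beta\ran_\cX=\lan g^*F,g^*f^*\beta\ran_{V\ti BG}
=\lan f_!g_!g^*F,\beta\ran_\cY , \]
that is, $\theta(g_!g^*F)=0$.

The class $g_!g^*F-d[F]$ vanishes on $\cU$. By the localization sequence it comes
from $G_0(\cS\setminus\cU)$, on which $\theta$ vanishes by induction. Hence
$d\,\theta(F)=0$, and $\theta(F)=0$. \qed

\section{Riemann-Roch for matrix factorizations}

\subsection{Two-periodic complexes}
The cycles and boundaries of a two-periodic complex need not have proper support,
even when its cohomology does. So the following statement is not a formal
consequence of additivity.

\begin{Prop}\label{prop: periodic}
Let $(E,\delta)$ be a matrix factorization for $(\cX,0)$ whose cohomology sheaves
$\cH^0,\cH^1$ are supported on a closed subset $Z$ which is proper over $k$. Then
\[ \lan E,1\ran_\cX=\lan\cH^0,1\ran_\cX-\lan\cH^1,1\ran_\cX . \]
\end{Prop}

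\begin{proof}
Let $B=\delta(E^0)\subset E^1$. On $\cX\ti\AAA^1$, with coordinate $t$, define a
two-periodic complex $\cE$ by $\cE^i=(E^i\oplus B)[t]$ and
\[ d^0(e,b)=(b,\ tb-\delta e),\qquad d^1(e,b)=(\delta e,\ 0). \]
Its cohomology sheaves are $\cH^i[t]$, so it is supported on $Z\ti\AAA^1$. Its
terms are flat over $\AAA^1$. By Lemma~\ref{lem: ch}(1), the Chern characters of
the fibers $\cE_t$ are the specializations of the single class
\[ \ch_{Z\ti\AAA^1}(\cE)\in H_{Z\ti\AAA^1}(\cX\ti\AAA^1,0)=H_Z(\cX,0)\ot k[t,dt]. \]
Therefore $\psi(t):=\lan\cE_t,1\ran_\cX$ is a polynomial in $t$.

The fiber $\cE_0$ is obtained from the bounded complex
\[ B\hookrightarrow E^1\xrightarrow{\ \delta\ }E^0\xrightarrow{-\delta}B \]
in degrees $-2,\dots,1$ by reducing degrees modulo $2$. This complex has
cohomology $\cH^1$ in degree $-1$ and $\cH^0$ in degree $0$, and no other. Its
canonical truncations are all supported on $Z$. By additivity,
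$\psi(0)=\lan\cH^0,1\ran_\cX-\lan\cH^1,1\ran_\cX$.

For $t\ne0$ write $t=s^{-2}$. The maps $e\mapsto(e,s^2\delta e)$ on $E^0$ and
$e\mapsto(se,0)$ on $E^1$ embed $(E,s\delta)$ in $\cE_t$. The quotient is the
contractible complex $B\xrightarrow{\ t\ }B$. So
$\psi(t)=\lan(E,s\delta),1\ran_\cX$. Since $\ttd(T_\cX)$ has only components of
type $(p,p)$, only such components of the Chern character contribute to this
number. By Lemma~\ref{lem: ch}(4) they do not depend on $s$.

Thus the polynomial $\psi$ equals $\lan E,1\ran_\cX$ on $k^\ti$, and so also at
$0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: HRR}}
Let $Z$ be the critical locus of $w$ and let $E=Q\ot P^\vee$. This is a matrix
factorization for $(\cX,0)$ supported on $Z$, and $\RR\Hom(P,Q)=\RR\Gamma(\cX,E)$.
Let $\cH^0,\cH^1$ be its cohomology sheaves. Then
\begin{align*}
\chi(P,Q)&=\chi(\cX,\cH^0)-\chi(\cX,\cH^1)\\
&=\lan\cH^0,1\ran_\cX-\lan\cH^1,1\ran_\cX\\
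&=\lan E,1\ran_\cX\\
&=\oint_{I\cX}\ch_Z(Q)\wedge\ch(P^\vee)\wedge\ttd(T_\cX).
\end{align*}
The four equalities follow, in order, from the hypercohomology spectral sequence,
Theorem~\ref{thm: sheaf} for $(\cX,0)\to(\Spec k,0)$ and $\beta=1$,
Proposition~\ref{prop: periodic}, and Lemma~\ref{lem: ch}(2). Finally,
$\ch_Z(Q)$ corresponds to $\ch(Q)$ under $H_Z(\cX,w)=H(\cX,w)$. \qed

\subsection{Proof of Theorem \ref{thm: GRR}}
Let $C$ be the contractible factorization with $C^0=C^1=P^1$, whose differential
is the identity on $C^1$ and $w$ on $C^0$. There is a morphism $C\to P$ which is
the identity in odd degree and $\delta^1:P^1\to P^0$ in even degree. Hence
\[ [P]=[\operatorname{coker}\delta^1]-[\ker\delta^1] \]
in the Grothendieck group of $\rD(\cX,w)$, and both sheaves are killed by $w$.

It is therefore enough to treat a sheaf $F$ killed by $w$. A truncated \v{C}ech
resolution of $F$ computes $\RR f_*F$ both as a sheaf and as a factorization, so
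the two meanings of $f_!F$ agree.

Let $W$ be the critical locus of $v$ and let $\beta\in H(\cY,-v)=H_W(\cY,-v)$.
Since $f$ and $W$ are proper, Theorem~\ref{thm: sheaf} applies to $F$ and the
class $(-1)^{\binom{\dim_{I\cY}+1}{2}}\beta\wedge\ttd(T_\cY)^{-1}$. It gives
\[ \int_{I\cY}\ch(f_!F)\wedge\beta
=\int_{I\cX}(-1)^\sharp\,\ch(F)\wedge\frac{\ttd(T_\cX)}{f^*\ttd(T_\cY)}\wedge f^*\beta . \]
By \eqref{eqn: push} this is the assertion. \qed

\section{Integration in Hodge cohomology}\label{sec: int}

This section fixes the normalization of the trace and records three standard
properties of it. No potential appears here.

\subsection{The trace and its sign}
Let $\cX$ be a smooth connected stack of dimension $n$, and let $Z\subset\cX$ be
closed and proper over $k$. On $H^q_Z(\cX,\Omega^p_\cX)$ the map $\int_\cX$ is the
trace of Grothendieck duality if $p=q=n$, and zero otherwise. For a disconnected
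stack we sum over the components.

If $\pi:V\to\cX$ is an alteration, then
\begin{equation}\label{eqn: deg}
\int_V\pi^*\gamma=\deg(\pi)\int_\cX\gamma .
\end{equation}
Indeed, traces compose, and
$\Omega^n_\cX\to\RR\pi_*\Omega^n_V\to\Omega^n_\cX$ is multiplication by
$\deg\pi$, as one sees where $\pi$ is finite \'etale. So the trace on stacks is
determined by the trace on varieties.

We use the residue normalization. On $\PP^n$, with $t_a=x_a/x_0$, the \v{C}ech
class $\eta=d\log t_1\wedge\dots\wedge d\log t_n$ has trace $1$. To compare this
with Chern classes, give $\cO(1)$ the local connections for which the $x_a$ are
flat. Then $c_1(\cO(1))=-R$ is the cocycle $(-d\log(x_b/x_a))_{a<b}$. By the sign
rule,
\[ c_1(\cO(1))^n=(-1)^{n+\binom n2}\eta=(-1)^{\binom{n+1}2}\eta . \]
Hence $\oint_{\PP^n}c_1(\cO(1))^n=1$. This accounts for the sign in
Theorem~\ref{thm: HRR}.

\subsection{Three properties of the integral}
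We use the following facts about smooth varieties \cite[\S\S~1--3]{CR}. Hodge
cohomology with supports has functorial pushforwards along morphisms which are
proper on the supports. They are defined by Grothendieck duality and satisfy the
projection formula. There is a cycle map from Chow groups which respects
pushforwards, pullbacks and products.

We choose signs so that the class of a divisor $D$ is $c_1(\cO(D))$. The
pushforward to a point is the trace up to a sign depending on the dimension, and
it sends the class of a point of $\PP^n$ to $1$. It is therefore $\oint$.

\begin{lemma}\label{lem: int}
Let $\gamma$ be a Hodge class on a smooth stack $\cX$, supported on a closed subset
which is proper over $k$.
\begin{enumerate}
\item If an open $\cU\subset\cX$ contains this subset, then
$\oint_\cU\gamma=\oint_\cX\gamma$.
\item Let $E$ be a vector bundle of rank $m$, let $p:\PP(E)\to\cX$ be the
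projection, and let $h=c_1(\cO(1))$. Then
$\oint_{\PP(E)}p^*\gamma\wedge h^i=\delta_{i,m-1}\oint_\cX\gamma$ for $0\le i<m$.
\item If $\cX\to\PP^1$ is a smooth morphism, then
$\oint_{\cX_0}\gamma=\oint_{\cX_\infty}\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\cX$ is connected. Choose an alteration $\pi:V\to\cX$. By base
change along $\pi$ and \eqref{eqn: deg}, it suffices to prove (1) and (2) on $V$.
There (1) is the functoriality of pushforward. Statement (2) follows from the
projection formula and the identity $p_*h^i=\delta_{i,m-1}$ in the Chow ring.

For (3) let $\dim\cX=n+1$. We may assume that $\gamma$ has type $(n,n)$. Write the
fiber of $V\to\PP^1$ over $t$ as a divisor $[V_t]=\sum_i m_iD_i$, and let
$\widetilde D_i$ be a quasi-projective resolution of $D_i$. The projection formula
gives
\[ \oint_V[V_t]\wedge\pi^*\gamma=\sum_im_i\oint_{\widetilde D_i}\pi^*\gamma . \]
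If $D_i$ does not dominate a component of $\cX_t$, then $n$-forms pull back to zero
on $\widetilde D_i$. Otherwise $\widetilde D_i$ is an alteration of a component, and
\eqref{eqn: deg} applies.

The morphism $\pi$ is finite and flat over the generic points of $\cX_t$, so
$\pi_*[V_t]=\deg(\pi)[\cX_t]$ as cycles. The sum above is therefore
$\deg(\pi)\oint_{\cX_t}\gamma$. The left side does not depend on $t$, since the
divisors $V_t$ are linearly equivalent.
\end{proof}

\end{document}
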